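\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Intrinsic Anomalous Roughening of Imbibition Fronts from the Nonlinear Hele--Shaw Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive intrinsic anomalous roughening in spontaneous imbibition from the Darcy and Young--Laplace laws. For arbitrary bounded capillary disorder, the usual linearized equation cannot sustain this scaling. For disorder that persists along the flow, we treat smooth solutions of the full free boundary problem, overhangs included, and find a sharp threshold. Local widths grow as $t^{1/2}$ when the excess capillary force on some interval is larger than twice the surface tension, and stay bounded below this value. A wide cell with random tracks is always above threshold. For weak tracks we obtain $\beta=\beta^*=\alpha_{loc}=\alpha_s=1/2$, multiscaling, and the scaling amplitudes in closed form.
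\end{abstract}

\maketitle

A wetting liquid drawn into a disordered medium at constant pressure advances as $t^{1/2}$ \cite{wash} and develops a rough front \cite{Alava}. Soriano {\it et al.} \cite{Soriano05} measured this roughening in a horizontal Hele--Shaw cell with square obstacles. They found $z\simeq3$, different global and local growth exponents ($\beta\simeq0.64$, $\beta^*\simeq0.33$), and a power spectrum that rises with time at fixed wavenumber. The last feature is the signature of {\it intrinsic} anomalous scaling \cite{generic}. It disappears at higher driving pressure \cite{Planet07}, and it is also seen in forced flow along tracks \cite{Soriano02}.

To our knowledge, this scaling has not been derived from the hydrodynamic equations. Phase--field simulations show it at high capillary contrast and give superrough fronts at low contrast \cite{Pradas06,Pradas08}. With tracks of high contrast they reach $\beta=\beta^*=0.5$, which has been modeled by channels with assumed diffusive couplings \cite{Pradas08}. Controlled calculations rely on small slopes \cite{Dube99,Diaz17}. In a different system, an elastic line with broadly distributed spring constants, Bernard {\it et al.} \cite{Bernard} traced the anomaly to abrupt jumps, and suggested that jumps may also explain the imbibition data.

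In this Letter we first give two bounds valid for any bounded disorder, including that of Ref.~\cite{Soriano05}. We then prove, for disorder made of tracks and with no assumption on slopes, that the hydrodynamic equations generate intrinsic anomalous scaling. We obtain its threshold, the asymptotic shape of the front, and its exponents and amplitudes. We do not compute the exponents of the square obstacle pattern.

\paragraph{Model.--}
The liquid fills a region $\Omega(t)$ above an inlet at $y=0$, in a cell of period $L$ in $x$. The pressure $p$ is harmonic in $\Omega$ and vanishes at the inlet. On the front $\Gamma$, with outward normal $n$, curvature $\kappa$ and normal velocity $V$,
\begin{equation}
p=\sigma\kappa-P-\eta,\qquad V=-M\partial_np .
\label{model}
\end{equation}
Here $\sigma$ is the surface tension, $P>0$ is the applied plus mean capillary pressure, and $\eta$ is the disorder, with $|\eta|\le\eta_0$. As in Refs.~\cite{Pradas08,Chubynsky}, the mobility $M$ is uniform and all the air is at ambient pressure. The front starts flat at height $H_0>0$.

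We write $\langle\cdot\rangle$ for the average over $x$, $\|\cdot\|$ for the root mean square, and $v_+=\max(v,0)$. Unless otherwise stated, $\eta=\eta(x)$ is smooth and $\langle\eta\rangle=0$. The contrast is $\epsilon=\eta_0/P$.

Our statements hold for as long as the solution is smooth and the front stays off the inlet. We do not prove global existence. Overhangs and several components are allowed, and the height $h(x,t)$ is the wetted length of the column $x$.

\paragraph{Washburn's law.--}
We use repeatedly that $\int_\Gamma\kappa n_y=0$, that $\int_\Gamma v(x)n_y=L\langle v\rangle$ for any function $v$, and that $\int_\Gamma yn_y=L\langle h\rangle$. Green's identity gives a moment law of Richardson's type \cite{Richardson},
\begin{equation}
\frac{d}{dt}\int_\Omega y=-M\int_\Gamma p\,n_y=M\int_\Gamma(P+\eta)n_y .
\label{moment}
\end{equation}
For {\it any} pattern $\eta(x,y)$ and a single-valued front, this implies
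\begin{equation}
\langle h^2\rangle\le H_0^2+2M(P+\eta_0)t ,
\label{half}
\end{equation}
so no growth exponent above $1/2$ can persist.

For tracks, Eq.~(\ref{moment}) gives $\int_\Omega y=LH^2/2$, where $H=(H_0^2+2MPt)^{1/2}$. We set
\[
\phi=h-H,\qquad g=P/H,\qquad \tau=1/g\sim t^{1/2}.
\]
The viscous gradient $g$ acts as a decaying gravity. Since $\langle h^2\rangle\le H^2$, we have $\langle\phi\rangle\le0$. Define
\begin{align}
R&=\frac2L\int(1_\Omega-1_{y<H})(y-H)\,dx\,dy\ \ge\|\phi\|^2,\nonumber\\
G&=\sigma(|\Gamma|/L-1)+\tfrac12gR-\langle\eta\phi\rangle .
\end{align}
The excess pressure $Q=p+gy$ is harmonic and vanishes at the inlet. On $\Gamma$,
\begin{equation}
Q=\sigma\kappa-\eta+g(y-H),\qquad V=\dot Hn_y-M\partial_nQ .
\label{Q}
\end{equation}
Consequently
\begin{equation}
\int_\Omega\partial_yQ=\int_\Gamma Qn_y=Lg\langle\phi\rangle .
\label{mass}
\end{equation}
Differentiation gives
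\[
\dot G=\frac1L\int_\Gamma QV-g\dot H\langle\phi\rangle+\tfrac12\dot gR .
\]
The terms containing $\dot H$ cancel by Eqs.~(\ref{Q}) and (\ref{mass}). With $\dot\tau=M/H$ we obtain the exact law
\begin{equation}
\frac{dG}{d\tau}=-D-\tfrac12g^2R,\qquad D=\frac HL\int_\Omega|\nabla Q|^2 .
\label{lyap}
\end{equation}
Initially $G=0$, so $G\le0$ at all times.

\paragraph{Scaling analysis.--}
We use the global width $W=\|h-\langle h\rangle\|\sim t^\beta$, the width $w(l,t)$ in windows of size $l$, the spectrum $S(k,t)$, and the correlations $C_q(l,t)=\langle|h(x+l)-h(x)|^q\rangle^{1/q}$. Ensemble averages, denoted $\mathbb E$, are taken inside the roots. At short scales, $w$ and $C_2$ behave as $t^{\beta^*}l^{\alpha_{loc}}$. The scaling is intrinsically anomalous \cite{generic} if
\begin{equation}
S\sim t^{2\beta^*}k^{-(2\alpha_s+1)},\quad \alpha_s=\alpha_{loc},\quad\beta^*>0 .
\label{intr}
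\end{equation}

The linearized equation \cite{Dube99} cannot sustain Eq.~(\ref{intr}). It reads
\[
\dot h_k=\mu_k[-(\sigma k^2+g)h_k+\eta_k(t)],
\]
where $\mu_k=M|k|\coth(|k|H)$, or $M|k|$ far from the inlet. Let $\eta_k(t)$ be the Fourier coefficients of $\eta(x,h(x,t))$ for any bounded pattern. In the band $K\le|k|<2K$ we have $\mu_K\le\mu_k\le2\mu_K$. The band amplitude $N=(\sum|h_k|^2)^{1/2}$ thus obeys $\dot N\le\mu_K(2\eta_0-\sigma K^2N)$, and
\begin{equation}
N\le 2\eta_0/(\sigma K^2)
\label{nogo}
\end{equation}
for all $t$ and $L$. Any rise of the spectrum must stop. A related conclusion was argued for local growth equations in Ref.~\cite{Lopez05}.

\paragraph{Static profiles.--}
For a function $\chi(x)$, let $s_\chi=\chi'/\sqrt{1+\chi'^2}$. We compare the front with the periodic solution $\psi$ of
\begin{equation}
\sigma s_\psi'=f-\eta,\qquad f=g\psi .
\label{static}
\end{equation}
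At constant flow rate such a profile translates rigidly \cite{Chubynsky}. The maximum principle, applied to $\psi$ and $s_\psi$, gives $|f|\le\eta_0$ and $|f'|\le\max|\eta'|$, so a smooth solution exists. Also $\langle f\rangle=0$.

If $|u(x)|\le\sigma$, then $\sigma|\Gamma|\ge\int_\Gamma(\sqrt{\sigma^2-u^2}\,n_y-un_x)$. The divergence theorem turns this into
\begin{align}
G&\ge \mathcal K(u)+\tfrac\tau2\|g\phi-\eta-u'\|^2,\label{calib}\\
\mathcal K(u)&=\big\langle\sqrt{\sigma^2-u^2}-\sigma-\tfrac\tau2(\eta+u')^2\big\rangle .\nonumber
\end{align}
For $u=\sigma s_\psi$, equality holds when the front is the graph of $H+\psi$. This graph therefore minimizes $G$. Calling the minimum $m$, we have
\begin{equation}
E\equiv G-m\ge\tfrac\tau2\|g\phi-f\|^2,\qquad \frac{dm}{d\tau}=-\tfrac12\|f\|^2 .
\label{E}
\end{equation}

Let $F$ minimize $\langle\sigma|F'|+(F-\eta)^2/2\rangle$, with jumps counted in $\langle|F'|\rangle$. This is the total variation regularization of $\eta$, and its primitive is known as the taut string \cite{ROF}. It has zero mean, and the map $\eta\mapsto F$ does not increase distances in $\|\cdot\|$.

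The profile $\tau F$ minimizes the energy of graphs when $\sqrt{1+\phi'^2}-1$ is replaced by $|\phi'|$. The replacement raises every energy by an amount between $0$ and $\sigma$. Both energies are strongly convex with constant $g$. Adding the two convexity inequalities gives $g\|\psi-\tau F\|^2\le\sigma$, that is,
\begin{equation}
\|f-F\|^2\le\sigma/\tau .
\label{fF}
\end{equation}

\paragraph{Overhangs.--}
Let $h_-(x)$ be the lowest point of $\Gamma$ in column $x$, and let $\kappa_-$ and $Q_-$ be the values of $\kappa$ and $Q$ there. Put $\phi_-=h_--H\le\phi$ and $\delta=(H-h_-)_+$. The column below $h_-$ is wet, so
\begin{equation}
Q_-^2\le h_-\int_0^{h_-}|\nabla Q|^2dy .
\label{trace}
\end{equation}

{\bf Lemma.} {\it For any constant $c$ and interval $J$,
\begin{equation}
\int_{J\cap\{g\phi_-<f+c\}}(Q_-+f-g\phi_-)\,dx\le4\sigma .
\label{comp}
\end{equation}
If $J$ is the whole cell, $4\sigma$ can be replaced by $0$. Moreover,}
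\begin{equation}
-\langle\kappa_-\delta\rangle\ge(\langle|\delta'|\rangle-1)_+ .
\label{tv}
\end{equation}

{\it Proof.} By Sard's theorem, a generic small shear leaves $\Gamma$ with finitely many vertical tangents. The geometric inequalities below survive as the shear tends to zero, so we assume this property.

Let $s=s_{h_-}$, so that $s'=-\kappa_-$ between jumps of $h_-$. At a jump the lower branch ends in a fold. Hence $s=1$ just before an upward jump and $s=-1$ just after a downward one, and $s$ can only jump down. On a component $(x_1,x_2)$ of $\{h_-<\chi\}$, with $\chi$ smooth, it follows that
\[
\int_{x_1}^{x_2}\!\kappa_-\,dx\le s(x_1^+)-s(x_2^-)\le s_\chi(x_1)-s_\chi(x_2).
\]
Thus $\int(\kappa_-+s_\chi')\le0$ on each component, including the case where it is the whole cell. Each end of $J$ that cuts a component adds at most $2$. Taking $\chi=H+\psi+c/g$ and using Eqs.~(\ref{Q}) and (\ref{static}) proves Eq.~(\ref{comp}).

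Now take $\chi=H-r$. Then $-\int_{\{\delta>r\}}\kappa_-$ is at least the sum of $|s|$ over the crossings of that level, with $|s|=1$ at jumps. Integrating over $r>0$ and using $|s|\,|h_-'|\ge|h_-'|-1$ proves Eq.~(\ref{tv}). $\square$

\paragraph{Roughening threshold.--}
Surface tension can exert a vertical force of at most $2\sigma$ on an arc of the front. We therefore define
\[
\Lambda=\frac1{2\sigma}\max_J\Big|\int_J\eta\,dx\Big| ,
\]
where $J$ runs over intervals. The condition $\Lambda<1$ is the classical one for a static graph of prescribed curvature \cite{Giusti}. It also decides the dynamics, at any contrast.

{\bf Theorem 1.} {\it If $\Lambda<1$, then $\langle|\partial_xh|\rangle\le2\Lambda/(1-\Lambda^2)$ at all times, and all widths stay bounded. If $\Lambda>1$, then for each $0<l\le L$ there are positive constants $c_1,c_2,t_1$ such that}
\[
c_1t^{1/2}\le w(l,t)\le W(t)\le c_2t^{1/2}\qquad(t\ge t_1).
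\]

{\it Proof.} Let $T=L^{-1}\int_\Gamma|n_x|\ge\langle|\partial_xh|\rangle$, and note that $|\Gamma|/L\ge\sqrt{1+T^2}$. Write $\eta=-u'$ with $|u|\le\Lambda\sigma$. Then $\langle\eta\phi\rangle\le\Lambda\sigma T$, and $G\le0$ gives $\sqrt{1+T^2}\le1+\Lambda T$. This is the first claim.

The inequality $G\le0$ also gives $\|\phi\|\le2\eta_0\tau$, which is the upper bound. For the lower bound, let $e=(f-g\phi_-)_+$. Integrating Eq.~(\ref{comp}) for the whole cell over $c<0$ yields $\|e\|^2\le-\langle Q_-e\rangle$. Where $e>0$ we have $h_-\le(1+\epsilon)H$, so Eq.~(\ref{trace}) gives $\|e\|^2\le(1+\epsilon)D$. By Cauchy--Schwarz and Eq.~(\ref{lyap}),
\[
\|f_+\|^2\le(g\|\phi\|+\|e\|)^2\le-(3+\epsilon)\frac{dG}{d\tau}.
\]

If $\Lambda>1$, a small multiple of the indicator of a suitable interval is a better competitor than $0$ in the problem defining $F$. Since $\langle F\rangle=0$, it follows that $F_+\ne0$. By Eq.~(\ref{fF}), at late times
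\[
\langle\eta\phi\rangle\ge-G\ge c_0\tau,\qquad c_0=\frac{\|F_+\|^2}{2(3+\epsilon)} .
\]
Choose $K>0$ so that the modes $|k|\le K$ of $\eta$ have norm at most $c_0/(4\eta_0)$. They contribute at most $c_0\tau/2$ to $\langle\eta\phi\rangle$. The modes $|k|>K$ of $\phi$ then have norm at least $c_0\tau/(2\eta_0)$. The claim follows from $w^2=\sum_k|\phi_k|^2[1-\mathrm{sinc}^2(kl/2)]$. $\square$

\paragraph{Shape of the front.--}
At small contrast the front follows the static profile, however steep it becomes. Divide the cell into equal blocks $J_j$ of any width $b$. For a function $v$, let $v_b$ be the root mean square of its block averages.

{\bf Theorem 2.} {\it For all $L$ and $t$,}
\begin{align}
\|g\phi-f\|^2\le{}&\eta_b^2+\frac{20\eta_0\sigma}{b}+25\epsilon\eta_0^2\Big(2+\frac{\eta_0b}{\sigma}\Big)\nonumber\\
&+\eta_0^2\,\frac{H_0+50\,b\ln(H/H_0)}{H}.
\label{track}
\end{align}
For independent tracks $\mathbb E\eta_b^2=O(1/b)$. In a wide cell, the choice $b\propto\epsilon^{-1/2}$ makes the mean of the right side $O(\epsilon^{1/2})$ at late times, uniformly in $L$.

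{\it Proof.} Equations (\ref{lyap}) and (\ref{E}) give
\begin{equation}
\frac{dE}{d\tau}=-D+\frac{\|f\|^2-g^2R}{2}\le-D+\langle f(f-g\phi)\rangle .
\label{dE}
\end{equation}
The derivative is negative if $D\ge\eta_0^2$. We bound it at the remaining times in four steps.

(i) {\it Thickness of the front zone.} Where $\delta>0$ we have $\sigma\kappa_-=Q_-+\eta+g\delta$ and $h_-<H$. Equations (\ref{trace}) and (\ref{tv}) give
\[
\sigma(\langle|\delta'|\rangle-1)_+\le2\eta_0\|\delta\|-g\|\delta\|^2 .
\]
Hence $\|\delta\|\le2\epsilon H$ and $\langle|\delta'|\rangle\le1+\epsilon H\eta_0/\sigma$.

Let $y_j=H-\sup_{J_j}\delta$, so that block $j$ is entirely wet below $y_j$. We regard $y<0$ as wet, with $Q=0$ there. Let $Z$ be the union over blocks of the wet points above $y_j-b$. In each block, $\sup\delta$ is at most the mean of $\delta$ plus its total variation. Using $\langle\phi\rangle\le0$, we find $|Z|/L\le b+\langle\delta\rangle+b\langle|\delta'|\rangle$. Therefore
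\begin{equation}
\frac{|Z|}{LH}\le\zeta\equiv\frac{2b}{H}+\epsilon\Big(2+\frac{\eta_0b}\sigma\Big),
\end{equation}
and $I\equiv L^{-1}\int_Z|\nabla Q|\le\sqrt{\zeta D}$.

(ii) {\it Pressure within a block.} Let $\tilde Q(x)$ be the average of $Q$ over $y_j-b<y<y_j$, and let $\bar Q$ be the block average of $\tilde Q$. Integration along vertical segments gives $\langle|Q_--\tilde Q|\rangle\le I$. Integration along horizontal ones gives $\langle|\tilde Q-\bar Q|\rangle\le I$. As in Eq.~(\ref{trace}), $\|\bar Q\|^2\le D$.

The integral of $\partial_yQ$ over the wet part of a column differs from $\tilde Q$ by at most the integral of $|\nabla Q|$ over the part in $Z$. Equation (\ref{mass}) then gives $|\langle\bar Q-g\phi\rangle|\le I$.

(iii) {\it Profile within a block.} Let $\rho=f+\bar Q-g\phi$. Apply Eq.~(\ref{comp}) in each block with $c=\bar Q$. Since $\phi\ge\phi_-$, we get $\langle\rho_+\rangle\le2I+4\sigma/b$. By step (ii), $|\langle\rho\rangle|\le I$, so
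\[
\langle|\rho|\rangle=2\langle\rho_+\rangle-\langle\rho\rangle\le5I+8\sigma/b .
\]

(iv) {\it Energy balance.} Insert $f-g\phi=\rho-\bar Q$ in Eq.~(\ref{dE}) and maximize over $D$:
\begin{align*}
\frac{dE}{d\tau}&\le-D+(5\eta_0\sqrt\zeta+f_b)\sqrt D+8\eta_0\sigma/b\\
&\le\tfrac12(25\eta_0^2\zeta+f_b^2)+8\eta_0\sigma/b .
\end{align*}
By Eq.~(\ref{static}), block averages of $f$ and $\eta$ differ by at most $2\sigma/b$. Thus $f_b^2\le\eta_b^2+4\eta_0\sigma/b$. We integrate from $\tau_0=H_0/P$, where $E=-m\le\tau_0\eta_0^2/2$, and apply Eq.~(\ref{E}). $\square$

\paragraph{Exponents and amplitudes.--}
Consider tracks of width $a$ carrying the pressures $(\Delta/a)^{1/2}X_i$. The $X_i$ are independent copies of a bounded variable of mean $0$ and variance $1$. We subtract the cell average and smooth the edges. The natural scales are
\[
\ell_c=\frac{4\sigma^2}{\Delta},\qquad f_*=\frac{\Delta}{4\sigma},\qquad h_*=f_*\tau=\frac{\Delta H}{4\sigma P}.
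\]
We first let $L$, $P$ and $\tau$ tend to infinity and the edges become sharp, in any order, with $H_0$ fixed. We then let $a/\ell_c\to0$ at fixed $\Delta$. This is the late regime of a wide cell with weak tracks.

{\bf Theorem 3.} {\it In this limit $W/h_*$ and $C_q(l,t)/h_*$, for $1\le q\le2$, converge. The limits satisfy
\begin{equation}
W^2=\frac{2\pi^2}{3}h_*^2,\qquad C_q^q\simeq K_q\,h_*^q\,\frac{l}{\ell_c}\quad(l/\ell_c\to0),
\label{amp}
\end{equation}
where
\begin{equation}
K_q=\int_0^\infty\! s^q\Phi''(s)\,ds,\qquad\Phi(s)=\frac{s(s^2+4\pi^2)}{6(e^s-1)} .
\label{Phi}
\end{equation}
In particular, $K_1=2\pi^2/3$ and $K_2=11\pi^4/45$.}

{\it Proof.} Use Eqs.~(\ref{fF}) and (\ref{track}), letting $b\to\infty$ after the first limit. They give $\mathbb E\|g\phi-F\|^2\to0$, where $F$ may be computed with sharp edges. It remains to study $F$.

(i) {\it Level crossings.} The minimizer $F$ is constant on each track. Its optimality condition is $F=\eta+u'$, where $|u|\le\sigma$, with $u=\sigma$ at upward steps and $u=-\sigma$ at downward ones. Fix a level $\lambda$ that is not a value of $F$, and let
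\[
Y_\lambda(x)=\int_0^x(\eta-\lambda)=\int_0^x(F-\lambda)-u(x)+u(0).
\]
On a maximal interval where $F>\lambda$, the function $Y_\lambda$ is smallest at the left end and largest at the right end. It gains more than $2\sigma$ in total and never falls by $2\sigma$. The reverse holds where $F<\lambda$.

So $F$ crosses $\lambda$ upward exactly at the $2\sigma$--minima of $Y_\lambda$. These are the points from which $Y_\lambda$ rises by $2\sigma$ on both sides before returning to its starting value. Downward crossings are the $2\sigma$--maxima. Such extrema were introduced by Neveu and Pitman and applied to taut strings by Schertzer \cite{NP}.

(ii) {\it Brownian limit.} By Donsker's theorem, $Y_\lambda$ tends to a Brownian motion with variance $\Delta$ per unit length and drift $-\lambda$. Its $2\sigma$--extrema are almost surely stable under small locally uniform changes of the path. Thus $(F(0),F(l))$ converges in law.

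Moments converge too. Indeed, before the cell average is subtracted, $F(0)>\lambda>0$ requires either that this average exceed $\lambda$, or that $\int(\eta-\lambda)>\sigma$ over an interval with one end at $0$. By Hoeffding's maximal inequality, the probability decays exponentially in $\lambda$, uniformly in $a$ and in large $L$. Negative levels are treated in the same way.

(iii) {\it Two levels.} For $\lambda\le\lambda'$, let $\Pi$ be the probability that $F(0)<\lambda$ and $F(l)>\lambda'$. Except with probability $o(l)$, both $Y_\lambda$ and $Y_{\lambda'}$ oscillate by less than $2\sigma$ on $[0,l]$. The event then says that the minimum of each on $[0,l]$ is a $2\sigma$--minimum.

For $x>l$, the quantity $Y_\lambda(x)-\min_{[0,l]}Y_\lambda$ decreases with $\lambda$. For $x<0$ it increases with $\lambda$. Only two of the four conditions therefore matter: the right one for $\lambda'$ and the left one for $\lambda$. Given the path on $[0,l]$, these are independent ruin problems, starting from
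\[
y_1=Y_\lambda(0)-\min_{[0,l]}Y_\lambda,\qquad y_2=Y_{\lambda'}(l)-\min_{[0,l]}Y_{\lambda'} .
\]
The right one succeeds with probability
\[
\frac{e^{2\lambda'y_2/\Delta}-1}{e^{\lambda'/f_*}-1}\simeq\frac{y_2}{2\sigma}B(\lambda'/f_*),\qquad B(v)=\frac{v}{e^v-1},
\]
and the left one with probability $\simeq y_1B(-\lambda/f_*)/2\sigma$.

To leading order the drift on $[0,l]$ is negligible. The reflection principle then gives $\mathbb Ey_1^2=\mathbb Ey_2^2=\mathbb E(y_2-y_1)^2=\Delta l$, so $\mathbb Ey_1y_2=\Delta l/2$. We conclude that
\begin{equation}
\lim_{l\to0}\frac\Pi l=\frac{B(\lambda'/f_*)\,B(-\lambda/f_*)}{2\ell_c}.
\label{two}
\end{equation}

(iv) {\it Integration.} Subdividing $[0,l]$ and using Eq.~(\ref{two}) at equal levels shows that $\Pi/l\le B(v)B(-v)/2\ell_c$, both for $v=\lambda/f_*$ and for $v=\lambda'/f_*$. This bound decays exponentially, so we may pass to the limit in
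\[
\mathbb E[F(l)-F(0)]_+^q=q(q-1)\iint_{\lambda<\lambda'}(\lambda'-\lambda)^{q-2}\,\Pi .
\]
For $q=1$ the right side is replaced by $\int\Pi\,d\lambda$ at $\lambda'=\lambda$. Negative increments contribute equally, by reflection.

After integration by parts we obtain $K_q$ as in Eq.~(\ref{Phi}), with $\Phi(s)=\int B(v)B(s-v)\,dv$. To evaluate this, let $\nu(v)=1/(e^v-1)$. The identity $\nu(v)\nu(s-v)=\nu(s)[\nu(v)-\nu(v-s)]$, together with $\nu(-v)=-1-\nu(v)$, yields
\[
\Phi(s)=\nu(s)\Big[\frac{s^3}6+4s\int_0^\infty v\,\nu(v)\,dv\Big].
\]
The last integral equals $\pi^2/6$.

Finally, the one-point law of $F$ is known. Lifshits and Podchishchailov \cite{LP} proved that, in a tube of width $r$ around a standard Brownian path, the empirical law of the slope of the taut string tends to a centered law of variance $\pi^2/6r^2$. Setting $r=2\sigma$ and restoring $\Delta$ gives $\mathbb EF^2=2\pi^2f_*^2/3$. $\square$

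Equation (\ref{amp}) fixes the spectrum. By Pitman's Tauberian theorem \cite{Pitman}, $C_2^2\simeq Al$ at small $l$ is equivalent to $\int_k^\infty S\,dk'\simeq A/k$ at large $k$, with the normalization $W^2=\int S\,dk/2\pi$. In this integrated sense,
\begin{equation}
S(k,t)\simeq\frac{11\pi^4}{1440}\,\frac{M\Delta^3}{P\sigma^4}\,\frac{t}{k^2}\qquad(k\ell_c\gg1).
\label{S}
\end{equation}
This is Eq.~(\ref{intr}) with $\beta=\beta^*=\alpha_{loc}=\alpha_s=1/2$. The correlation length stays of order $\ell_c$, and $C_q\sim l^{1/q}$ displays multiscaling. The moments are those of a front with steps of height $sh_*$, occurring at a rate $\Phi''(s)\,ds/\ell_c$ per unit length.

\paragraph{Discussion.--}
The same medium is superrough at earlier times. Let $\xi=(\sigma\tau)^{1/2}\sim t^{1/4}$ be the crossover length of Dub\'e {\it et al.} \cite{Dube99}. Theorem 2 also gives $g\phi\to f$ when $L,P\to\infty$ at fixed $\xi$. Let $\psi_0$ solve the linear equation $\sigma\psi_0''=g\psi_0-\eta$, and let $u$ be $\sigma\psi_0'$ truncated at $\pm\sigma$. Applying Eq.~(\ref{E}) to the graph of $\psi_0$, and using $m\ge\mathcal K(u)$ and $|\sigma\psi_0''|\le2\eta_0$, we find
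\[
\|f-g\psi_0\|^2\le\sigma g\langle\psi_0'^4\rangle+4\eta_0^2\langle1_{|\psi_0'|>1}\rangle .
\]
For $a\ll\xi$, the slope $\psi_0'$ is a sum of independent bounded terms with total variance $\xi/\ell_c$, and $\mathbb E\psi_0^2\simeq\xi^3/\ell_c$. By Hoeffding's inequality, the relative mean square error is $O[\xi/\ell_c+(\xi/a)e^{-c\ell_c/\xi}]$ for some $c>0$.

Hence $W^2\simeq\xi^3/\ell_c$ for $a\ll\xi\ll\ell_c/\ln(\ell_c/a)$. This is the regime $\alpha=3/2$, $z=4$ found at low contrast in Ref.~\cite{Pradas08}. In the late regime, Theorem 3 gives instead $W^2=(2\pi^2/3)\xi^4/\ell_c^2$. Intrinsic anomalous scaling therefore does not need a high contrast. Since $\Lambda\sim(L/\ell_c)^{1/2}$, any random contrast is above threshold in a wide enough cell.

Our results support the jump picture of Ref.~\cite{Bernard} for tracks. Here the jumps need no broad distribution of couplings. They appear because the force transmitted by surface tension saturates while the viscous gradient decays. The factorization (\ref{two}) resembles the one known for Burgers shocks \cite{FM}. The value $\beta=1/2$ also occurs in networks of elongated pores \cite{Gruener}, where there is no connected meniscus. A test of our mechanism with no adjustable parameter is the short-distance ratio $C_2^2/(C_1W)=K_2/K_1^{3/2}\simeq1.41$.

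Two conclusions apply to the pattern of Ref.~\cite{Soriano05}, within the model (\ref{model}). By Eq.~(\ref{half}), the measured $\beta\simeq0.64$ cannot be asymptotic. By Eq.~(\ref{nogo}), the linear equation that accounts for $z\simeq3$ cannot sustain the rise of the spectrum. With the gap and obstacle dimensions of that cell and complete wetting, one obstacle exerts an excess force of about $0.64\sigma$, so four in a row exceed $2\sigma$. We conjecture that steps, limited by the finite length of the obstacles, cause the anomaly seen there. Our theorems do not cover that case, nor the effect of permeability variations.

\paragraph{Conclusions.--}
For disorder that persists along the flow, intrinsic anomalous roughening follows from Darcy's law and the exact curvature of the front. Local widths stay bounded for $\Lambda<1$ and grow as $t^{1/2}$ for $\Lambda>1$. At small contrast the rescaled front approaches the total variation regularization of the capillary pressure, with an error bound independent of the cell width. For weak random tracks this determines the exponents and the amplitudes in Eqs.~(\ref{amp}) and (\ref{S}). Finding the corresponding exponents for isotropic disorder remains open.

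\end{document}
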